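# Percolation of large cliques in random networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** For fixed $k$, the $k$-cliques of the Erdős–Rényi graph on $N$ vertices begin to percolate at $(k-1)Np^{k-1}=1$. We determine the threshold when $k$ grows with $N$ at any rate and $p$ stays away from 1. If $p\to q$, a giant cluster is present exactly when the limit of $(k-1)Np^{k-1}$ exceeds $x_0(q)/(1-q)$, where $x_0(q)$ is the first positive zero of the deformed exponential function. The classical criterion thus holds for all $k=o(\ln N)$ and fails for $k$ of order $\ln N$. At $p=1/2$ the critical value is $2.976\ldots$ instead of 1. We also prove that the giant cluster is unique and identify its relative size.

---

Overlapping communities of a network are often found by joining complete subgraphs that differ in a single vertex [1]. The size $k$ of these subgraphs has to be chosen, and denser networks call for larger $k$. To judge whether a large community is significant, one needs to know when such a cluster would appear by chance.

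The standard reference model is the Erdős–Rényi (ER) graph, in which each pair among $N$ vertices is linked independently with probability $p$. Derényi, Palla and Vicsek [2] predicted that its $k$-cliques percolate at $p_{\rm c}(k)=[(k-1)N]^{-1/(k-1)}$, and this was supported by generating functions [3] and, for triangles, by rate equations [4]. Bollobás and Riordan [5] proved the prediction for every fixed $k$, found the size of the giant cluster, and treated smaller overlaps. Later work concerned finite-size scaling [6,7] and simplicial complexes of fixed dimension [8]. In all these studies $k$ is a constant, which forces $p$ to vanish as a power of $N$. Large cliques and independent sets have been studied as obstacles to local search [9,10], but to our knowledge their exact percolation threshold was not known.

In this Letter we remove the restriction to fixed $k$. We obtain the threshold and the order parameter all the way to graphs of constant density, where the structure around a clique is no longer a tree and the threshold changes. All results are proved.

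We use the following notions. (i) The *distance* between $k$-cliques $K,K'$ is $|K\setminus K'|$, and cliques at distance 1 are *adjacent*. (ii) A *cluster* is a connected component under this adjacency. (iii) $\mathcal N$ is the number of $k$-cliques, $\nu=\binom Nk p^{\binom k2}$ is its mean, and $\mathcal N^*,\mathcal N^{**}$ count the cliques of the two largest clusters. (iv) The order parameter is $\Psi=\mathcal N^*/\mathcal N$. Finally, with $0^0=1$, let

$$F(x)=\sum_{s\ge0}\frac{(-x)^s\,q^{\binom s2}}{s!},\tag{1}$$

and let $x_0(q)$ be the smallest positive zero of $F$.

**Theorem.** *Let $N,k\to\infty$, $p\to q\in[0,1)$ and $(k-1)Np^{k-1}\to\lambda\in(0,\infty)$. Then, in probability,*

$$\Psi\to\theta(\lambda,q),\qquad \mathcal N^{**}/\mathcal N\to0,$$

*where $\theta$ is the survival probability of the move process defined below. Moreover, $\theta>0$ if and only if*

$$\lambda>\lambda_{\rm c}(q)=\frac{x_0(q)}{1-q}.\tag{2}$$

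*If instead $\lambda=\infty$, then $\Psi\to1$. If $\lambda=0$ and $\nu\to\infty$, then $\mathcal N^*/\nu\to0$.*

For finite $\lambda>0$, the case $k=o(\ln N)$ corresponds to $q=0$. Then $\lambda_{\rm c}=1$ and $\theta=1-e^{-\lambda\theta}$, so the criterion of Ref. [2] extends to this whole range. If $k\sim c\ln N$, then $q=e^{-1/c}$ and $\lambda_{\rm c}\ge1/(1-q)>1$. The resulting relative shift of $p_{\rm c}$ is of order $1/k$, which is also the scale on which $\Psi$ rises from 0 to 1.

For $p=1/2$, $x_0=1.48807\ldots$ is the constant that occurs in counting acyclic digraphs [11]. The transition then lies at

$$k=\log_2N+\log_2\log_2N-0.573\ldots+o(1),\tag{3}$$

whereas the classical criterion would give $+1$ as the constant term.

The intuition behind Eq. (2) is as follows. A typical clique has about $\mu=\lambda(1-q)$ neighbours. The remaining part $\lambda q$ of the mean comes from the rare cliques lying inside a $(k+1)$-clique. In addition, two available vertex exchanges can both be carried out with probability $q$, and then in either order. Different routes therefore reach the same clique, and the function (1) corrects for this multiple counting, as in the theory of partially commuting letters [12].

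We now make this picture precise. Until the end of the proof we take $0<\lambda<\infty$ and $N$ large, and "whp" means with probability tending to 1.

The *move process* builds a partially ordered set of *moves* with a symmetric compatibility relation; it is a random event structure in the sense of Ref. [13]. A *state* is a finite down-closed set $I$ of pairwise compatible moves, and $\max I$ is its set of maximal elements. Initially there are no moves. At stage $L=0,1,\ldots$, every state $I$ of size $L$ independently creates a Poisson number of moves with mean

$$\mu(1-q)^{|\max I|}.\tag{4}$$

Each new move lies above exactly the elements of $I$, is compatible with them, and has *height* $L+1$. Every other pair of moves is compatible independently with probability $q$. We write ${\downarrow}w$ for the state formed by $w$ and the moves below it. The process *survives* if it creates infinitely many moves.

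The *cone* of a move $w$ consists of the states containing ${\downarrow}w$ whose remaining elements all lie above $w$. It evolves as the move process, except that its initial state creates moves with mean $\mu(1-q)$. We call this the *cone process*, and let $Y_h$ be its number of moves of height $h$. Cones of distinct moves of equal height share no state, so they are independent.

**Lemma 1.** *We have $1\le x_0\le1/(1-q)$, and $\theta>0$ if and only if $\mu>x_0$. In that case there is $\rho>0$ such that, for every $B$, $P(Y_h\ge B)\ge\rho$ for infinitely many $h$. On survival, almost surely some height carries at least $B$ moves.*

*Proof.* Let $Z_L$ count the states of size $L$. Fix a partial order on $\{1,\dots,L\}$ with $e$ covering pairs and $i$ incomparable pairs. By (4) and the factorial moments of the Poisson law, the mean number of labelled states with this order is $\mu^L(1-q)^eq^i$.

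Give an acyclic digraph $D$ on $\{1,\dots,L\}$ the weight $\omega(D)$ with a factor $1-q$ for each arc and $q$ for each unjoined pair. The digraphs whose transitive closure is the given order have total weight $(1-q)^eq^i$. Hence

$$EZ_L=\mu^Lc_L,\qquad c_L=\frac1{L!}\sum_D\omega(D).$$

The digraphs consistent with one linear order have total weight 1, and those among them containing the corresponding Hamiltonian path have weight $(1-q)^{L-1}$. Thus $(1-q)^L\le c_L\le1$.

The digraphs in which $s$ prescribed vertices are sources have total weight $q^{\binom s2}(L-s)!\,c_{L-s}$. Inclusion–exclusion over the sources [11] gives $\sum_Lc_Lx^L=1/F(x)$. By Pringsheim's theorem the radius of convergence is $x_0$, which proves the bounds on $x_0$. This zero is simple, because $F'(x_0)=-F(qx_0)<0$.

Suppose $\mu\le x_0$. Then $\sum_L z^LEZ_L=O(1/(1-z))$ as $z\uparrow1$, so $\liminf EZ_L<\infty$. A state of size at least $L$ made of moves of height at most $L$ is a union of states of size $L$. So, given the stages before $L$, no further move is ever created with probability at least $\exp(-\mu2^{Z_L})$. By Lévy's zero–one law, $Z_L\to\infty$ on survival. Fatou's lemma now gives $\theta=0$.

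Suppose $\mu>x_0$. The same count in the cone process gives, for $L\ge1$,

$$EY_{L+1}=\frac{\mu^{L+1}}{L!}\sum_D\omega(D)(1-q)^{\#\text{sources}+\#\text{sinks}}\ \ge\ \mu^{L+1}(1-q)^{2s}\Big(c_L-\frac2{s!}\Big).$$

Here we used that the digraphs with at least $s$ sources contribute at most $1/s!$ to $c_L$, and likewise for sinks. Taking $s=\lceil L/\sqrt{\ln L}\rceil$ shows that $\limsup (EY_L)^{1/L}\ge\mu/x_0>1$.

Fix $h_1$ with $EY_{h_1}>1$. By independence of cones, $Y_{nh_1}$ dominates generation $n$ of a supercritical Galton–Watson process, which tends to infinity with positive probability. This gives $\rho$ and shows $\theta>0$. Lastly, whenever a move $w$ of height $L$ exists, ${\downarrow}w$ creates at least $B$ moves with a probability bounded below independently of $L$. The conditional Borel–Cantelli lemma gives the final claim. ∎

We next find the move process inside the ER graph. Set

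$$j=\lceil k^{1/10}\rceil,\qquad a=j^5,\qquad M=\lceil p^{-a/4}\rceil .$$

Since $(k-1)\ln(1/p)=\ln(kN)+O(1)$ and $\ln(1/p)$ is bounded away from zero, we have $k=O(\ln N)$ and $j\ln(1/p)\ge{\rm const}\cdot(\ln N)^{1/10}$. Consequently, for every constant $C$,

$$Np^{k-1}\asymp1/k,\qquad p^{-o(k)}=N^{o(1)},\qquad(\ln N)^C=p^{-o(j)}.\tag{5}$$

A *system* over a $k$-clique $K$ is a partially ordered set $W$ of vertices outside $K$, again called moves, with distinct *partners* $u(w)\in K$. Compatibility now means adjacency in the graph. For a state $I$ put $K_I=(K\setminus u(I))\cup I$.

Starting from $W=\emptyset$, we grow the system by testing its states in order of size. The test of $I$ examines, one at a time, the unexposed vertices of a given reservoir. A vertex $v$ passes if

- it has exactly one non-neighbour in $K_I$, and this lies in a currently *allowed* set $A\subseteq K\setminus u(W)$; and
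- it has no neighbour in $u(\max I)$.

Of a failing vertex we record only the failure. A passing vertex is *exposed*: its edges to all exposed vertices, including those of $K$, are revealed. It joins $W$ above $I$, with its non-neighbour as partner. All non-neighbours of a move $w$ in $K$ lie in $u({\downarrow}w)$, so every $K_I$ is a clique in the cluster of $K$.

**Lemma 2.** *(a) No vertex can pass the tests of two different states of one system.*

*(b) Suppose that the reservoir has $(1-o(1))N$ vertices, none of whose edges was revealed initially. Suppose that there are $N^{o(1)}$ tests and exposed vertices in all, that $|A|\sim k$, and that uniformly*

$$\sum_\sigma P(\sigma\mid\tau)=o(1).\tag{6}$$

*Here $\tau$ is the event of passing the current test, $\sigma$ runs over the earlier tests, and $P$ refers to a vertex with independent edges. Then, given the past, a system grown up to a fixed number of moves is within $o(1)$ in total variation of the move process. If the test of $\emptyset$ also demands non-adjacency to one prescribed exposed vertex outside $K$, the same holds with the cone process.*

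*Proof.* (a) Let $I$ be tested before $J$. If $I\not\subseteq J$, take $w\in(\max I)\setminus J$. The first test forbids an edge to $u(w)$. The second requires one, because $u(w)$ is in $K_J$ and is not allowed. If $I\subsetneq J$, take $w\in(\max J)\setminus I$. A vertex passing the second test has two non-neighbours in $K_I$, namely $u(w)$ and an allowed vertex, so it fails the first.

(b) Given the past, the edge sets joining different unexposed vertices to the exposed ones are independent. Each is conditioned only on failing earlier tests. That event has probability at least $1-N^{o(1)}kp^{k-1}=1-o(1)$, and by (6) it also has probability $1-o(1)$ given $\tau$. Hence a vertex passes with probability

$$(1+o(1))\,|A|\,p^{k-1}(1-p)^{1+|\max I|}\sim\mu(1-q)^{|\max I|}/N .$$

Given that it passes, its edges not involved in $\tau$ are within $o(1)$ in total variation of independent edges. Poisson approximation yields (4) and the compatibility rule. The extra demand contributes one more factor $1-q$. ∎

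Let $\theta_R$ be the probability that the move process has more than $R$ states, so that $\theta_R\downarrow\theta$.

**Lemma 3.** *Fix $R$. Given that $K$ is a clique, its cluster has more than $R$ cliques with probability at most $\theta_R+o(1)$.*

*Proof.* Grow a system with $A=K\setminus u(W)$, using all other vertices as the reservoir. By Lemma 2, it ends with at most $R$ states, all tested, with probability $1-\theta_R+o(1)$. We show that whp there is then no further clique in the cluster. A clique adjacent to $K_I$ brings in a vertex $v\notin K_I$ with at most one non-neighbour in $K_I$. There are three cases.

If $v\in W\setminus I$, that non-neighbour is $u(v)$. So $v$ is adjacent to all of $I$. The partners of the moves immediately below $v$ are also non-neighbours of $v$, so these moves lie in $I$. The new clique is therefore $K_{I\cup\{v\}}$.

If $v=u(w)$ with $w\in I$, then $w$ is maximal in $I$, since a move immediately above $w$ would be a second non-neighbour. The new clique is $K_{I\setminus\{w\}}$.

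If $v$ is unexposed, it cannot have its non-neighbour in $K\setminus u(W)$. Otherwise it would have passed the test of the state generated by $\{w\in I: v\text{ is not adjacent to }u(w)\}$. Thus $v$ is adjacent to all of $K_I$, except possibly one vertex of $W\cup u(W)$. The conditional probability that such $v$ and $I$ exist is $O(Np^{k-1})=o(1)$. ∎

From now on let $\mu>x_0$. We need to follow surviving clusters far beyond bounded size. When $q>0$, failed tests can strongly bias later ones, and the exploration below is arranged to prevent this.

**Lemma 4.** *Fix $\varepsilon\in(0,\theta)$. Let $K^1,\dots,K^m$, with $m\le p^{-j/4}$, be $k$-cliques, each having $j$ private vertices that lie in none of the others. Suppose there is a disjoint reservoir of $(1-o(1))N$ vertices with no revealed edges. Then the indicators that $K^i$ reaches at least $M$ cliques through the reservoir dominate independent Bernoulli$(\theta-\varepsilon)$ variables.*

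*Proof.* We first choose three constants, using Lemma 1.

- Consider a branching process in which each individual has $B$ children with probability $\rho/2$ and none otherwise. Take $B$ so large that, started from $B$ individuals, it survives with probability at least $1-\varepsilon/3$.
- Take $h$ with $P(Y_h\ge B)\ge\rho$ and $Bp^{h/2}\le1/2$.
- Take $Q$ so large that the first $Q$ moves of the move process include $B$ of equal height with probability at least $\theta-\varepsilon/3$, and the first $Q$ moves of the cone process include $B$ of height $h$ with probability at least $3\rho/4$.

For each $K^i$ in turn we build a tree of cliques, breadth first, until it dies or has $M$ nodes. At a node $x$, with clique $K^x$, we grow a new system over $K^x$ for at most $Q$ moves. At the root we stop as soon as $B$ moves of equal height are found. At other nodes we test only states of size below $h$, and stop once $B$ moves of height $h$ are found. In either case these $B$ moves $w$ define the children $K^x_{{\downarrow}w}$; without them the node is childless. At the child defined by $w$, the test of $\emptyset$ also demands non-adjacency to $u(w)$.

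Order the vertices by age: first the non-private vertices of the root, then its private ones, then the others in order of exposure. Let $g=\lfloor\ln\ln k\rfloor$. Let $z(x)$ be the ancestor $g$ generations above $x$, or the root if there is none. In a test at $x$ we allow every vertex of the tested clique except

(i) its $a$ youngest vertices, and

(ii) the partners of all moves found so far at $z(x)$ and its descendants.

Only $a+2QB^g=o(k)$ vertices are excluded. There are at most $2^QmM=N^{o(1)}$ tests. It remains to verify (6) for a test $\tau$ at $x$.

First consider earlier tests in the subtree of $z=z(x)$. For each node $y$ processed there, $z(y)$ is $z$ or an ancestor of $z$. By (ii), all partners in this subtree are distinct. By (i) and $(g+1)Q<a$, they all lie in $K^z$. Let $J_y$ be the set of moves leading from $z$ to $y$, and place the moves found at $y$ above $J_y$. The subtree then forms a single system over $K^z$.

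The test of $I$ at $y$ is the test of $J_y\cup I$ in this system, with possibly one extra demand in the very first test. These states are distinct, because $y$ is the deepest node whose defining move belongs to $J_y\cup I$, or is $z$ if there is none. By Lemma 2(a), these tests contribute nothing to (6).

For the other tests we use distances. If the cliques tested by $\sigma$ and $\tau$ are at distance at least $\delta$, and $\delta$ is large, then

$$P(\sigma\mid\tau)\le\delta p^{\delta-1}\le p^{\delta/2}.$$

Moreover, after $n$ exchanges along a line of descent, the clique retains at least $\min(n,a)$ of the vertices brought in. Indeed, their number in the clique never decreases, and by (i) one of them can be removed only from a clique containing more than $a$ of them. The same holds with the private vertices counted as $j$ initial exchanges.

Now let $y$ be an earlier node of the same tree, outside the subtree of $z$. Its last common ancestor with $x$ lies $d>g$ generations above $x$. There are at most $2B^d$ such nodes for each $d$, and we may take $\delta=\min\{a,(d-1)h\}$. In an earlier tree, generation $d$ has at most $B^d$ nodes, and we may take $\delta=\min\{a,j+(d-1)_+h\}$. The sum in (6) is therefore at most

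$$2^Q\Big[\sum_{d>g}2B^dp^{(d-1)h/2}+m\,p^{j/2}\sum_{d\ge0}B^dp^{(d-1)_+h/2}+mMp^{a/2}\Big]=o(1).$$

By Lemma 2(b), whatever the past, a root has children with probability at least $\theta-\varepsilon/2$, and any other node with probability at least $\rho/2$. So each tree reaches $M$ nodes with conditional probability at least $\theta-\varepsilon$. Its nodes are distinct cliques, since they have different youngest vertices. ∎

It remains to join the large clusters. We do so by adding vertices in many rounds. Multi-round sprinkling of edges was used for fixed $k$ in Ref. [5], and the idea of first making large clusters dense everywhere goes back to Ref. [14].

We need one standard estimate. Let $U$ be a set of $n$ vertices and let $H,H'$ be disjoint from $U$. Let $X,X'$ count the $s$-cliques in $U$ that are completely joined to $H$ and to $H'$, respectively. Two random $s$-subsets of $U$ share $i$ vertices with probability at most $(s^2/n)^i$. Hence

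$$\frac{E[XX']}{EX\,EX'}\le\sum_{i=0}^s\beta^i,\qquad \beta=\frac{s^2}{n}\,p^{-(s-1)/2-|H\cap H'|},\tag{7}$$

where term $i$ bounds the pairs sharing $i$ vertices. Taking $s=k$, $n=N$ and $H=H'=\emptyset$ gives $\beta\to0$. Thus $\mathcal N/\nu\to1$ in $L^2$, and intersecting pairs of cliques contribute $o(\nu^2)$ to $E\mathcal N^2$.

Set aside $T=\lceil p^{-9j^2}\rceil$ disjoint vertex sets $V_1,\dots,V_T$, each of size $\lfloor Np^{10j^2}\rfloor$. The rest, $V_0$, has $N_0=N-o(N/k)$ vertices. Let $G_t$ be the graph induced on $V_0\cup\dots\cup V_t$. The number $\mathcal N_0$ of $k$-cliques in $G_0$ also satisfies $\mathcal N_0/\nu\to1$.

Call a $k$-clique of $G_0$ *big* if its cluster in $G_0$ has at least $M$ cliques. By Lemma 3, the number of cliques of $G_0$ that are not big has mean at least $(1-\theta-o(1))\nu$. By Lemma 4 with $m=2$, its second moment is at most $((1-\theta)^2+o(1))\nu^2$. Therefore

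$$\#\{\text{big cliques}\}/\nu\to\theta\quad\text{in probability}.\tag{8}$$

Put $r=k-j$, and call the $r$-cliques of $G_0$ *faces*. By (5), $N_0p^r$ exceeds every power of $\ln N$. Chernoff's bound and a union bound show that whp $G_0$ is *regular*, meaning that every set of $i\le r$ of its vertices has $(1\pm k^{-4})N_0p^i$ common neighbours.

In a regular $G_0$, for $j\le b\le k$, a set of $k-b$ vertices has at most $p^{-b}$ common neighbours, so it lies in at most $p^{-b^2}$ $k$-cliques. It follows that

$$\text{at most }p^{-2b^2}\text{ cliques of }G_0\text{ lie within distance }b\text{ of a given one}.\tag{9}$$

**Lemma 5.** *Whp every face is contained in a big clique.*

*Proof.* Condition on a given $r$-set $S$ being a face. Choose $m=\lfloor p^{-j/4}\rfloor$ disjoint subsets of $V_0\setminus S$, each of size $\lfloor N/(km)\rfloor$. Apply (7) to one of them with $s=j$ and $H=H'=S$. By (5), $\beta\le p^{j/4-o(j)}\to0$.

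So each subset, independently and whp, contains $j$ vertices that extend $S$ to a $k$-clique. With probability $1-e^{-\Omega(m)}$ we obtain at least $m/2$ such cliques. Apply Lemma 4 to them, with the rest of $V_0$ as the reservoir. The probability that none is big is $e^{-\Omega(m)}=o(N^{-k})$. Now sum over $S$. ∎

Call a big clique *split* if some big clique within distance $j+1$ belongs to a different cluster of the whole graph.

**Lemma 6.** *Given a regular $G_0$, whp at most $p^{5j^2}\mathcal N_0$ cliques are split.*

*Proof.* Let the *weight* of a cluster of $G_t$ be the number of cliques of $G_0$ in it. Let $\Lambda_t$ be the sum, over big cliques, of the binary logarithm of the weight of their cluster. Then $\Lambda_t$ is nondecreasing, and $0\le\Lambda_t\le\mathcal N_0k\log_2N$.

Let $\mathcal D_t$ be the set of big cliques $K$ for which some big $K'$ within distance $j+1$ lies in a different cluster of $G_t$, of at least equal weight. Call a cluster *ripe* if it contains at least $M^{1/2}$ members of $\mathcal D_t$. At most $\mathcal N_0/M$ clusters contain big cliques, so all but $\mathcal N_0M^{-1/2}$ members of $\mathcal D_t$ lie in ripe clusters.

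We claim that, given $G_t$, a ripe cluster at least doubles its weight in $G_{t+1}$ with probability at least $1/2$. Let $b=11j^2$. By (9), the cluster contains $n_*\ge M^{1/2}p^{2b^2}$ members $K_i$ of $\mathcal D_t$ at mutual distances greater than $b$. Let $K_i'$ be the corresponding cliques and put $H_i=K_i\cup K_i'$. Let $X_i$ count the $(j+1)$-cliques in $V_{t+1}$ that are completely joined to $H_i$.

If $Z$ is such a clique, then $K_i\cup Z$ and $K_i'\cup Z$ are complete graphs sharing at least $k$ vertices. So $K_i$ and $K_i'$ fall into the same cluster, and the weight at least doubles.

In (7) we now have $\beta\le p^{k-|H\cap H'|-10j^2-O(j)}$. For $i\ne i'$, $|H_i\cap H_{i'}|\le k-b+2j+2$, so $\beta\to0$. For $i=i'$, $|H_i|\le k+j+1$, so the sum in (7) is at most $p^{-12j^3}$. Since $n_*\ge p^{-j^5/8+242j^4}\gg p^{-12j^3}$, the variable $\sum_iX_i/EX_i$ has variance $o(n_*^2)$. It is therefore positive whp, which proves the claim.

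Consequently

$$E[\Lambda_{t+1}-\Lambda_t]\ge\tfrac12\big(E|\mathcal D_t|-\mathcal N_0M^{-1/2}\big).$$

Summing over the rounds, we find a $t<T$ with

$$E|\mathcal D_t|\le\mathcal N_0\Big(\frac{2k\log_2N}{T}+M^{-1/2}\Big)\le p^{(9-o(1))j^2}\mathcal N_0 .$$

Cliques in different clusters of the whole graph are also in different clusters of $G_t$. Hence every split clique is within distance $j+1$ of a member of $\mathcal D_t$. By (9), the mean number of split cliques is at most $p^{(7-o(1))j^2}\mathcal N_0$, and Markov's inequality finishes the proof. ∎

The last ingredient is that the faces have no bottleneck. This is a case of the local-to-global principle for high-dimensional expanders [15], and we include a short proof. Let $(v_1,\dots,v_r)$ be a uniformly random ordered face with vertex set $S$. Obtain $S'$ by resampling $v_r$ given the other vertices.

**Lemma 7.** *If $G_0$ is regular, every function $f$ on faces satisfies* $\operatorname{Var}f(S)\le r\,E[(f(S)-f(S'))^2]$.

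*Proof.* Put $f_i=E[f(S)\mid v_1,\dots,v_i]$ and $\Delta_i=E(f_i-f_{i-1})^2$. Then $\operatorname{Var}f=\sum_i\Delta_i$ and $\Delta_r=\frac12E(f(S)-f(S'))^2$.

Fix $i<r$ and condition on $v_1,\dots,v_{i-1}$. The pair $(v_i,v_{i+1})$ is exchangeable, so it defines a reversible kernel $\mathsf P$ with stationary law $\pi$. Counting completions to a face by regularity gives, on their supports,

$$\pi(x)=\frac{1+O(k^{-3})}{N_0p^{i-1}},\qquad \mathsf P(x,y)=\frac{1+O(k^{-3})}{N_0p^{i}}.$$

Any $x,x'$ have at least $(1-k^{-4})N_0p^{i+1}$ common neighbours $y$ in the support of $\pi$. Thus $\mathsf P^2(x,x')\ge(1-O(k^{-3}))\pi(x')$, and the nontrivial eigenvalues of $\mathsf P$ have modulus at most $\gamma=O(k^{-3/2})$.

The function $\xi=f_{i+1}-f_{i-1}$ is symmetric in $(v_i,v_{i+1})$. Its projection $\zeta(v_i)=E[\xi\mid v_i]=f_i-f_{i-1}$ has mean zero. By Cauchy–Schwarz,

$$2E\zeta^2=E\big[\xi\,(\zeta(v_i)+\zeta(v_{i+1}))\big]\le\big[2(1+\gamma)\,E\xi^2\,E\zeta^2\big]^{1/2}.$$

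Squaring, dividing by $2E\zeta^2$ and averaging over $v_1,\dots,v_{i-1}$ gives $2\Delta_i\le(1+\gamma)(\Delta_i+\Delta_{i+1})$. Therefore $\Delta_i\le[(1+\gamma)/(1-\gamma)]^r\Delta_r\le2\Delta_r$ for all $i$. ∎

We can now complete the proof of the Theorem. Work on the event that $G_0$ is regular and the conclusions of Lemmas 5 and 6 hold. For each face $S$ choose a big clique $\kappa(S)\supset S$, and label $S$ by the cluster of $\kappa(S)$ in the whole graph. The number $\mathcal F$ of faces satisfies $p^{j^2}\mathcal N_0\le\mathcal F\le k^j\mathcal N_0$.

If $S$ and $S'$ have different labels, then $\kappa(S)$ is split. By Lemma 6 this has probability at most $k^jp^{4j^2}$. Let $\pi_C$ be the fraction of faces with label $C$. Applying Lemma 7 to the indicator of each label and summing, we get

$$1-\max_C\pi_C\le1-\sum_C\pi_C^2\le2r\,k^jp^{4j^2}\le p^{3j^2}.$$

Let $C^*$ be the most frequent label. At most $p^{-j^2}p^{3j^2}\mathcal F=o(\mathcal N_0)$ cliques of $G_0$ contain a face with another label. Every remaining big clique that is not split belongs to $C^*$, because it is within distance $j$ of $\kappa(S)\in C^*$ for each of its faces $S$. By (8), $C^*$ contains at least $(\theta-o(1))\nu$ cliques whp.

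For the upper bound, let $X_R$ count the cliques in clusters of size greater than $R$, so that $\mathcal N^*+\mathcal N^{**}\le X_R+2R$. Lemma 3 gives $EX_R\le(\theta_R+o(1))\nu$. All big cliques are counted by $X_R$, so by (8) the mean number of other cliques it counts is at most $(\theta_R-\theta+o(1))\nu$. Letting $R\to\infty$ proves $\Psi\to\theta$ and $\mathcal N^{**}/\mathcal N\to0$. When $\mu\le x_0$ we have $\theta=0$, and the bound on $EX_R$ alone suffices. Criterion (2) is Lemma 1.

Two limiting cases are left. If $\lambda=0$, a given clique has a neighbour with probability at most $kNp^{k-1}\to0$. Hence $E\mathcal N^*\le1+o(\nu)$.

If $\lambda=\infty$, fix $\lambda_1$ and apply the Theorem to a subset of $\lceil\lambda_1/((k-1)p^{k-1})\rceil\le N$ vertices. Intersecting pairs are negligible by (7). So two given disjoint $k$-sets, conditioned to be cliques, share a cluster with probability at least $\theta(\lambda_1,q)^2-o(1)$. Restoring the other vertices can only increase this probability. Also $\theta(\lambda_1,q)\to1$ as $\lambda_1\to\infty$, because the totally ordered states form a Poisson branching process with mean offspring at least $\lambda_1(1-q)^2$. Thus $E[\mathcal N\mathcal N^*]\ge(1-o(1))\nu^2$. Since (7) still gives $\mathcal N/\nu\to1$ in $L^2$, we conclude that $\Psi\to1$. ∎

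Finally, we return to community finding. Together with Ref. [5], the Theorem supplies the ER benchmark at every clique size, for densities bounded away from 1. In sparse networks the classical criterion remains valid even when $k$ is large. In dense ones it predicts a chance giant community too early, by the factor $\lambda_{\rm c}(q)$ in $(k-1)Np^{k-1}$. At density $1/2$ this misplaces the critical clique size by about $1.57$.

Some questions remain open. Below the threshold we have shown only that all clusters have size $o(\mathcal N)$. For $q>0$ they cannot all be logarithmic, as they are for fixed $k$ [5], since the graph contains a clique of about $2k$ vertices [16], whose $k$-subsets already number a power of $N$. Their true size, the behaviour of $\theta$ just above $\lambda_{\rm c}$, and the regime $p\to1$ are not determined here.

---

[1] G. Palla, I. Derényi, I. Farkas, and T. Vicsek, Nature **435**, 814 (2005).

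[2] I. Derényi, G. Palla, and T. Vicsek, Phys. Rev. Lett. **94**, 160202 (2005).

[3] G. Palla, I. Derényi, and T. Vicsek, J. Stat. Phys. **128**, 219 (2007).

[4] B. Ráth and B. Tóth, J. Stat. Phys. **131**, 385 (2008).

[5] B. Bollobás and O. Riordan, Random Struct. Alg. **35**, 294 (2009).

[6] J. Fan and X. Chen, Europhys. Lett. **107**, 28005 (2014).

[7] M. Li, Y. Deng, and B.-H. Wang, Phys. Rev. E **92**, 042116 (2015).

[8] S. Dhara and T. Kang, arXiv:2605.03151.

[9] M. Jerrum, Random Struct. Alg. **3**, 347 (1992).

[10] A. Coja-Oghlan and C. Efthymiou, Random Struct. Alg. **47**, 436 (2015).

[11] R. W. Robinson, in *New Directions in the Theory of Graphs* (Academic Press, 1973), p. 239; R. P. Stanley, Discrete Math. **5**, 171 (1973).

[12] P. Cartier and D. Foata, *Problèmes combinatoires de commutation et réarrangements* (Springer, 1969).

[13] M. Nielsen, G. Plotkin, and G. Winskel, Theor. Comput. Sci. **13**, 85 (1981).

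[14] M. Ajtai, J. Komlós, and E. Szemerédi, Combinatorica **2**, 1 (1982).

[15] T. Kaufman and I. Oppenheim, Combinatorica **40**, 245 (2020); V. L. Alev and L. C. Lau, in *Proc. 52nd ACM Symposium on Theory of Computing* (2020).

[16] B. Bollobás, *Random Graphs*, 2nd ed. (Cambridge University Press, 2001).
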